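\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\dist}{\mathbf{d}}
\DeclareMathOperator{\MST}{MST}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Tight Bounds for Approximate\\
Minimum Spanning Trees in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ockendorff, Hommelsheim, Sohler, and Yue showed that a $(1+\epsilon)$-approximate
minimum spanning tree (MST) of $n$ points of doubling dimension $\ddim$ can be found
deterministically in time
\[
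2^{O(\ddim)}\Bigl(n\log n+\min\Bigl\{n^2,\frac n\epsilon\log(1/\epsilon)\Bigr\}\Bigr).
\]
We give a short, self-contained proof. It rests on one observation, valid in every
metric space: for any set $N$ of points, at most $|N|/K$ MST edges have, at each
endpoint, more than $K$ points of $N$ that are closer than the other endpoint. Our
algorithm applies one rule at all scales. It uses no well-separated pairs, no
reduction of the aspect ratio, and no estimate of the dimension, and its running time
follows from a direct count. The same analysis improves the exponent of $1/\epsilon$
in their Euclidean bound. We also shorten the proof of their matching lower bound.
\end{abstract}

\section{Introduction}

A minimum spanning tree (MST) is the cheapest way to connect the points of a finite
metric space $(X,\dist)$. We consider the task of finding, for $n=|X|$ points and a
given $\epsilon>0$, a spanning tree of weight at most $(1+\epsilon)\MST(X)$. Running
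times are expressed in terms of $n$, $\epsilon$, and the doubling dimension $\ddim$ of
$X$. Some approximation is needed for subquadratic time, since an exact solution takes
$\Omega(n^2)$ distance queries already for constant $\ddim$~\cite{ANOY14}.

For points in $\R^d$ with $d$ fixed, Callahan and Kosaraju~\cite{CK93} reduced the
problem to closest-pair computations on well-separated pairs and obtained time
$O(n\log n+n\epsilon^{-d/2}\log(1/\epsilon))$. Arya and Mount~\cite{AM16} stop refining
a pair once it has too many representatives, and charge the resulting error to the MST
weight nearby. This gives time $O(n\log n+n\epsilon^{-2}\log^2(1/\epsilon))$.

For doubling metrics, Gottlieb and Krauthgamer~\cite{GK13} obtained time
$2^{O(\ddim)}n\log n+\epsilon^{-O(\ddim)}n$. The optimal dependence on $\epsilon$ was
found by H\"ockendorff, Hommelsheim, Sohler, and Yue~\cite{HHSY26}, whose work is the
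closest to ours and contains the only earlier proof we know of. They build a
well-separated pair cover and treat its pairs in three regimes around a critical level.
The error is charged to local MST weights. The running time is bounded by combining a
new structural property of the cover with a sampling argument.

\subsection{Our Results}

\paragraph{MST in doubling metrics.}
Our main contribution is a simpler proof of the main theorem of~\cite{HHSY26}, with the
same bound and in the same model. The only outside result it uses is that the MST of a
graph with $m$ edges can be computed in time $O(m+n\log n)$~\cite{FT87}.

\begin{theorem}[{\cite[Theorem 1.1]{HHSY26}}]\label{thm:main}
In the model of Definition~\ref{def:model}, given $\epsilon\in(0,1/2)$ and an $n$-point
metric space of doubling dimension $\ddim$, a $(1+\epsilon)$-approximate MST can be
computed deterministically in time
\[
2^{O(\ddim)}\Bigl(n\log n+\min\Bigl\{n^2,\frac n\epsilon\log(1/\epsilon)\Bigr\}\Bigr).
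\]
\end{theorem}

The next two results are supplements. The proof of Theorem~\ref{thm:main} does not
depend on them.

\paragraph{MST in low-dimensional Euclidean spaces.}
Our algorithm can use any exact algorithm as a subroutine.

\begin{theorem}\label{thm:euclid}
Fix $d$ and $\theta\in(0,1)$, and suppose that an exact MST of $m$ points in $\R^d$ can
be computed in expected time $O(m^{1+\theta})$. Then, for $\epsilon\in(0,1/2)$, a
$(1+\epsilon)$-approximate MST of $n$ points in $\R^d$ can be computed in expected time
\[
2^{O(d)}n\log n+O_{d,\theta}\bigl(\min\{n^2,\;n\epsilon^{-\theta}\log(1/\epsilon)\}\bigr).
\]
\end{theorem}

For $d\ge3$ and every fixed $0<\beta<1/(\lceil d/2\rceil+1)$, Agarwal et
al.~\cite{AESW91} compute an exact MST in expected time $O(m^{2-2\beta})$. Hence the
term $n(\epsilon^{-1}\log(1/\epsilon))^{1-\beta}$ in \cite[Theorem 1.2]{HHSY26} improves
to $n\epsilon^{-(1-2\beta)}\log(1/\epsilon)$. For $d=3$, the near-linear exact algorithm
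in the recent preprint~\cite{CMD26} would allow any $\theta>0$.

\paragraph{Lower bounds.}
Theorem~\ref{thm:main} is optimal for constant dimension. The following is
\cite[Theorem 1.3]{HHSY26}, with dimension $4$ in place of $7$.

\begin{theorem}\label{thm:lower}
Let $n$ be large enough and $0<\epsilon\le1/2$. Suppose a randomized algorithm in the
model of Definition~\ref{def:model} outputs a $(1+\epsilon)$-approximate MST with
probability at least $2/3$ on each $n$-point metric of doubling dimension at most $4$.
Then its worst-case expected running time is
$\Omega(n\log n+\min\{n^2,\frac n\epsilon\log(1/\epsilon)\})$.
\end{theorem}

\subsection{Technical Overview}

In this overview $\ddim$ is constant, constant factors are dropped, and $W=\MST(X)$.

\paragraph{Algorithmic framework.}
We take nets $N_j$ of radii $r_j=4^jr_0$ and build a sparse graph $G$ on $X$. As in
net-tree spanners~\cite{GGN04}, an MST edge $xy$ is replaced by a walk that climbs from
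$x$ to some net $N_j$, crosses one edge, and descends to $y$. The detour costs $r_j$.
To let most edges cross at a low level, we would like to join each point of $N_j$ to its
$K_j$ nearest neighbors in $N_j$, for a threshold $K_j$. Neighbors beyond distance
$r_j/\epsilon$ can be ignored, since edges that long can pay for a larger detour. This
leaves $\log(1/\epsilon)$ distance scales, and a relaxed version of the rule costs
$K_j|N_j|$ at each of them.

\paragraph{Counting the edges that fail.}
An MST edge in this range fails to cross at level $j$ only if both of its endpoints are
surrounded by more than $K_j$ points of $N_j$. Deleting all such edges cuts the MST into
pieces that each contain more than $K_j$ net points, so at most $|N_j|/K_j$ edges fail.
Therefore
\[
\text{time}\approx\log(1/\epsilon)\sum_jK_j|N_j|,
\qquad
\text{error}\approx\sum_j\frac{r_j|N_j|}{K_j}.
\]
If $K_j$ is proportional to $\sqrt{r_j}$, both sums are multiples of
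$\sum_j\sqrt{r_j}\,|N_j|$. This is $O(\sqrt{nW})$ because $|N_j|\le\min\{n,2W/r_j\}$.
Scaling the thresholds so that $\sum_jK_j|N_j|=n/\epsilon$ gives error $\epsilon W$.

\paragraph{Relation to earlier work.}
Size thresholds come from~\cite{AM16}. Geometrically growing thresholds and the quantity
$\sqrt{r_j}\,|N_j|$ come from~\cite{HHSY26}, where the critical level is its maximizer.
The principle that small MST fragments are found locally, while large fragments are few,
is familiar from distributed and sublinear algorithms~\cite{KP98,LPPP05,CRT05}. Our
contribution is to apply this principle to each net, in place of charging to local MST
weight.

This change removes the hardest step of~\cite{HHSY26}. There the error is paid once for
each of $\log(1/\epsilon)$ edge lengths, which forces the threshold
$\epsilon^{-1}\log(1/\epsilon)$. As the authors note, a direct count then gives time
$n\epsilon^{-1}\log^2(1/\epsilon)$, and their structural property and sampling argument
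serve to remove one logarithm. We count the failing edges of all lengths at once, so the
extra logarithm never appears.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model and constructs the nets.
Section~\ref{sec:crowded} proves the counting lemma, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Theorems~\ref{thm:euclid} and~\ref{thm:lower} are proved in
Sections~\ref{sec:euclid} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Real RAM with a distance oracle~\cite{HHSY26}]\label{def:model}
Points are given as integer labels, and an oracle returns the exact distance between two
of them in a real register. An oracle call, an operation $+,-,\times,/$, a comparison,
and an ordinary integer RAM operation each take one step. Integers can be used as reals.
Reals affect the integer registers and the control flow only through comparisons, so
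there is no floor function. The output is a list of $n-1$ pairs of labels.
\end{definition}

Let $n\ge2$. We fix an MST $T^*$ of $X$, write $W$ for its weight, and write
$w(e)=\dist(x,y)$ for an edge $e=xy$. Let $B(x,r)=\{y\in X:\dist(x,y)\le r\}$. The
\emph{doubling dimension} $\ddim$ is the least number such that $2^{\ddim}$ balls of
radius $r/2$ suffice to cover any ball of radius $r$. An \emph{$r$-net} is a set
$N\subseteq X$ whose points have pairwise distances greater than $r$, such that each
point of $X$ is within distance $r$ of $N$. Applying the doubling property a constant
number of times gives the \emph{packing bound}: a ball of radius $O(r)$ contains at most
$2^{O(\ddim)}$ points of an $r$-net.

\subsection{Net Hierarchy}

Let $\delta=\epsilon/780$, and let $h$ and $L$ be the least integers with
$4^h\ge1/\delta$ and $4^L\ge n/\delta$. Pick any $o\in X$, let $R=\max_x\dist(o,x)$, and
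set $r_i=4^{i-L}R$ for $0\le i\le L$. Since $R\le W$, we have
\begin{equation}\label{eq:radii}
r_0\le\delta W/n,\qquad r_L\le W,\qquad \dist(x,y)\le2r_L\quad\text{for all }x,y\in X.
\end{equation}
The following top-down construction is standard (compare~\cite{KL04,GGN04}). We do not
need the nets to be nested, or $N_0$ to equal $X$.

\begin{lemma}\label{lem:nets}
In time $2^{O(\ddim)}nL$ one can compute, for all $0\le i\le L$ and $x\in X$, an
$r_i$-net $N_i$, the list $A_i(x)=N_i\cap B(x,15r_i)$, and a \emph{parent}
$p_i(x)\in A_i(x)$ with $\dist(x,p_i(x))\le r_i$.
\end{lemma}

\begin{proof}
Start with $N_L=\{o\}$. Given level $i$, build $N_{i-1}$ greedily: scan $X$, and accept
a point if no previously accepted point is within distance $r_{i-1}$ of it. Store each
accepted point $z$ in a bucket belonging to $p_i(z)$. If $\dist(x,z)\le15r_{i-1}$, then
$\dist(x,p_i(z))\le15r_i/4+r_i\le15r_i$. So the buckets of the points of $A_i(x)$ contain
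all accepted points within distance $15r_{i-1}$ of $x$. By the packing bound, these are
$2^{O(\ddim)}$ buckets of size $2^{O(\ddim)}$. We search them once to decide whether to
accept $x$, and once more after the scan to obtain $A_{i-1}(x)$ and $p_{i-1}(x)$.
\end{proof}

The \emph{ancestors} of $x\in X$ are $x_0=p_0(x)$ and $x_i=p_i(x_{i-1})$ for
$1\le i\le L$. For $j<i$, the level-$j$ \emph{descendants} of $u\in N_i$ are
\[
D_{i,j}(u)=\{z\in N_j:\ (p_i\circ\dots\circ p_{j+1})(z)=u\}.
\]
For fixed $i$ and $j$ these sets partition $N_j$, and $x_j\in D_{i,j}(x_i)$. A chain of
parents through consecutive levels that ends at level $i$ has length at most
$r_0+\dots+r_i<\frac43r_i$. In particular,
\begin{equation}\label{eq:close}
\dist(x,x_i)<\tfrac43r_i,\qquad\text{and}\qquad
\dist(x,z)<3r_i\quad\text{for all }z\in D_{i,j}(x_i).
\end{equation}

\section{Crowded Edges}\label{sec:crowded}

\begin{definition}
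Let $N\subseteq X$ and $K>0$. An edge $e=xy$ of $T^*$ is \emph{$(N,K)$-crowded} if more
than $K$ points of $N$ are at distance less than $w(e)$ from $x$, and the same is true
for $y$.
\end{definition}

\begin{lemma}\label{lem:crowded}
At most $|N|/K$ edges of $T^*$ are $(N,K)$-crowded.
\end{lemma}

\begin{proof}
Let $F$ be the set of crowded edges, and assume $F\ne\emptyset$. Let $C$ be one of the
$|F|+1$ components of $T^*-F$. Let $e=xy$ be a shortest edge of $F$ incident to $C$, with
$x\in C$. For any $z\notin C$, the tree path from $x$ to $z$ leaves $C$ through an edge
$f\in F$. Exchanging $f$ for $xz$ gives a spanning tree, so
$\dist(x,z)\ge w(f)\ge w(e)$. Hence all points at distance less than $w(e)$ from $x$ lie
in $C$, and so $|C\cap N|>K$. Summing over the components gives $(|F|+1)K<|N|$.
\end{proof}

\section{A Simple Algorithm for MST in Doubling Metrics}\label{sec:main}

\subsection{The Algorithm}

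The thresholds are computed from the sizes of the nets:
\begin{equation}\label{eq:K}
S=\sum_{j=0}^L2^j|N_j|,\qquad K_j=\frac{2^jn}{\delta S}\quad(0\le j\le L).
\end{equation}
Algorithm~\ref{alg:mst} joins every small set of descendants completely to the sets next
to it. Loops are ignored, and parallel edges are allowed.

\begin{algorithm}[ht]
\caption{$(1+\epsilon)$-approximate MST}\label{alg:mst}
\DontPrintSemicolon
compute the nets, lists, and parents of Lemma~\ref{lem:nets}, and the
thresholds~\eqref{eq:K}\label{line:nets}\;
let $G$ be the graph on $X$ with the edges $xu$ for all $x\in X$, $0\le i\le L$, and
$u\in A_i(x)$\label{line:base}\;
\For{all $j$ with $K_j\ge1$ and all $i$ with $j<i\le\min\{j+h,L\}$}{
  \For{all $u\in N_i$ with $|D_{i,j}(u)|\le K_j$ and all $v\in A_i(u)$}{
    add to $G$ all edges between $D_{i,j}(u)$ and $D_{i,j}(v)$\label{line:join}\;
  }
}
\Return an MST of $G$\;
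\end{algorithm}

\subsection{Analysis}

The first sum in the next lemma governs the running time, and the second governs the
error.

\begin{lemma}\label{lem:sums}
We have $\sum_jK_j|N_j|=n/\delta$ and $\sum_jr_j|N_j|/K_j\le32\delta W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:K} and $r_j=4^jr_0$, the two sums equal $n/\delta$ and $\delta r_0S^2/n$.
It remains to show $r_0S^2\le32nW$.

First, $r_j|N_j|\le2W$. For $|N_j|=1$ this follows from~\eqref{eq:radii}. Otherwise,
shortcutting a walk around $T^*$ gives a closed tour of $N_j$ of length at most $2W$,
and each of its $|N_j|$ steps is longer than $r_j$. With $t=\sqrt{2W/(nr_0)}$ we
therefore have $|N_j|\le n\min\{1,t^2/4^j\}$, and
\[
S\le n\sum_{j:\,2^j\le t}2^j+nt^2\sum_{j:\,2^j>t}2^{-j}\le4nt.
\]
Thus $r_0S^2\le16n^2t^2r_0=32nW$.
\end{proof}

\begin{lemma}\label{lem:correct}
The graph $G$ is connected, and $\MST(G)\le(1+\epsilon)W$.
\end{lemma}

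\begin{proof}
Consider an edge $e=xy$ of $T^*$. Let $i\ge0$ be the least level with $w(e)<12r_i$,
which exists by~\eqref{eq:radii}. By~\eqref{eq:close} we have $\dist(x_i,y_i)<15r_i$, so
$y_i\in A_i(x_i)$ and $x_i\in A_i(y_i)$. Let $j=j(e)\ge0$ be the least level at which
$x_j$ and $y_j$ are equal or adjacent in $G$. Line~\ref{line:base} ensures that $j\le i$,
and it also joins every point to its parents. Hence $G$ contains the walk
\[
x,\ x_0,\ \dots,\ x_j,\ y_j,\ \dots,\ y_0,\ y.
\]
The two chains have length less than $\frac43r_j$ each, and
$\dist(x_j,y_j)\le w(e)+\frac83r_j$. So the walk has length at most $w(e)+6r_j$. The
walks for all $e\in T^*$ together connect $X$, and therefore
\begin{equation}\label{eq:detour}
\MST(G)\le W+6\sum_{e\in T^*}r_{j(e)}.
\end{equation}
We split this sum into three parts. Note that if $j\ge1$, then $i\ge1$, and the
minimality of $i$ gives $w(e)\ge12r_{i-1}=3r_i$.
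\begin{itemize}
\item The edges with $j=0$ contribute at most $nr_0\le\delta W$.
\item The edges with $1\le j\le i-h$ satisfy $r_j\le\delta r_i\le\delta w(e)$. They
contribute at most $\delta W$.
\item For any other edge, let $k=j-1$, so that $0\le k<i\le k+h$. By the minimality of
$j$, Line~\ref{line:join} did not join $x_k\in D_{i,k}(x_i)$ to $y_k\in D_{i,k}(y_i)$.
So both sets have more than $K_k$ points. (If $K_k<1$, this holds because they are
nonempty.) By~\eqref{eq:close}, their points are at distance less than $3r_i\le w(e)$
from $x$ and from $y$, respectively. Thus $e$ is $(N_k,K_k)$-crowded. As $r_j=4r_k$,
Lemmas~\ref{lem:crowded} and~\ref{lem:sums} show that these edges contribute at most
$\sum_k4r_k|N_k|/K_k\le128\delta W$.
\end{itemize}
Now~\eqref{eq:detour} gives $\MST(G)\le W+6\cdot130\,\delta W=(1+\epsilon)W$.
\end{proof}

\subsection{Time Complexity}

\begin{lemma}\label{lem:time}
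Algorithm~\ref{alg:mst} takes $2^{O(\ddim)}n(\log n+\epsilon^{-1}\log(1/\epsilon))$
steps.
\end{lemma}

\begin{proof}
Every list $A_i(x)$ has size $2^{O(\ddim)}$, so Lines~\ref{line:nets}
and~\ref{line:base} take time $2^{O(\ddim)}nL$.

Fix $j$ with $K_j\ge1$, and process $i=j+1,j+2,\dots$ in order. We have
$|N_i|\le|N_j|$, because $2r_j<r_i$ makes $p_j$ injective on $N_i$. So the sets
$D_{i,j}(u)$ and their sizes are obtained in time $O(|N_j|)$, by following one more
parent pointer for each point of $N_j$. The pairs $(u,v)$ are listed in time
$2^{O(\ddim)}|N_j|$. For $u,v\in N_i$, the conditions $v\in A_i(u)$ and $u\in A_i(v)$ are
equivalent. Hence the number of edges that Line~\ref{line:join} adds for this $i$ and
$j$ is at most
\[
\sum_{v\in N_i}|A_i(v)|\cdot K_j\cdot|D_{i,j}(v)|\le2^{O(\ddim)}K_j|N_j|.
\]
Since $K_j\ge1$, this also bounds the time for this $i$ and $j$. There are at most $h$
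values of $i$ for each $j$, so by Lemma~\ref{lem:sums} the loops take time
$2^{O(\ddim)}hn/\delta$ in total.

The MST of $G$ is found in time $O(|E(G)|+n\log n)$, using only comparisons of
weights~\cite{FT87}. The claim follows from $L=O(\log(n/\epsilon))$ and
$h=O(\log(1/\epsilon))$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main theorem}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:mst} is deterministic and fits Definition~\ref{def:model}: the
integers $h$ and $L$ are found by repeated multiplication, and the thresholds are used
only in comparisons. Alternate its steps with those of an $O(n^2)$-time exact MST
algorithm on the complete graph, and return the tree of whichever finishes first.
Lemmas~\ref{lem:correct} and~\ref{lem:time} give the theorem.
\end{proof}

\section{Low-Dimensional Euclidean MST}\label{sec:euclid}

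\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Subsets of $\R^d$ have doubling dimension $O(d)$. Algorithm~\ref{alg:mst} only compares
lengths with each other and with multiples of $R$, so it can work with their squares.

We change Line~\ref{line:join} as follows. Let $a=|D_{i,j}(u)|\le K_j$ and
$b=|D_{i,j}(v)|$, and do nothing if $ab=0$. Split $D_{i,j}(v)$ into $\lceil b/a\rceil$
groups of at most $a$ points. For each group $Y$, add an exact MST of
$D_{i,j}(u)\cup Y$. Call the resulting graph $G'$. The endpoints of each edge $e$ of $G$
are connected in $G'$ by edges of length at most $w(e)$. So Kruskal's algorithm on
$G\cup G'$, breaking ties in favor of $G'$, selects only edges of $G'$. Thus
$\MST(G')\le\MST(G)\le(1+\epsilon)W$.

The new line takes expected time
$O(\lceil b/a\rceil a^{1+\theta})=O((a+b)K_j^\theta)$. For fixed $i$ and $j$, this sums
to $O_{d,\theta}(K_j^\theta|N_j|)$. By Lemma~\ref{lem:sums} we have
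$|N_j|\le\min\{n,n/(\delta K_j)\}$. Since $K_{j+1}=2K_j$,
\[
\sum_jK_j^\theta|N_j|
\le n\sum_{j:\,K_j\le1/\delta}K_j^\theta+\frac n\delta\sum_{j:\,K_j>1/\delta}K_j^{\theta-1}
=O_\theta(n\delta^{-\theta}).
\]
So the loops take expected time $O_{d,\theta}(hn\delta^{-\theta})$. The other steps, and
the bound $O(n^2)$, are handled as in Section~\ref{sec:main}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The hard instances follow~\cite{HHSY26}. The first is their relabeled path, with their
count of the orders that one tree can serve. The second is their core with satellites at
growing distances, which extends the hidden edge of~\cite{ANOY14}. We realize it as a
perturbed ultrametric instead of a union of grids, which shortens the verification. We
also replace their two lemmas on expected cost by truncation and a union bound.

Let the algorithm in Theorem~\ref{thm:lower} have worst-case expected running time
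$\tau<\infty$, and stop it after $q=\lceil3\tau\rceil$ steps. By Markov's inequality, it
still succeeds with probability at least $1/3$ on each input. For any input distribution,
we can then fix the random bits and obtain a deterministic $q$-step algorithm that
succeeds with probability at least $1/3$ on that distribution. Both lemmas below argue
about such an algorithm.

\subsection{The Comparison Lower Bound}

\begin{lemma}\label{lem:comparison}
We have $q=\Omega(n\log n)$.
\end{lemma}

\begin{proof}
Let $\dist(x,y)=|\pi(x)-\pi(y)|$ for a uniformly random permutation $\pi$ of
$\{1,\dots,n\}$. This metric has doubling dimension at most $2$, and $W=n-1$. Fix a
rooted spanning tree. The permutation is determined by its value at the root and its
signed differences along the edges. If the tree has weight at most $2(n-1)$, then the
absolute differences are $n-1$ positive integers with sum at most $2(n-1)$. So one tree is
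a valid answer for at most $n2^{n-1}\binom{2n-2}{n-1}\le n8^n$ permutations. The output
is determined by at most $q$ comparisons with three outcomes each. Hence
$3^qn8^n\ge n!/3$.
\end{proof}

\subsection{The Exact-Distance Lower Bound}

\begin{lemma}\label{lem:query}
If $\epsilon\le2^{-10}$ and $n\ge32$, then
$q+n=\Omega(\min\{n^2,\frac n\epsilon\log(1/\epsilon)\})$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the largest integer such that $b=16^k$ satisfies $b\le1/(64\epsilon)$ and
$2bk\le n$. Since $k+1$ violates one of these conditions,
$bk=\Omega(\min\{n,\epsilon^{-1}\log(1/\epsilon)\})$. Let $s=\lfloor n/(2bk)\rfloor$, so
that $2sbk\le n\le4sbk$. Divide the points into $s$ \emph{gadgets}. Each consists of $k$
\emph{satellites} of $b$ points and a \emph{core} of between $bk$ and $3bk$ points.

\paragraph{An ultrametric.}
Starting from singletons, we merge clusters in rounds $1,2,\dots$, at most four into
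one. Set $\rho(x,y)=2^i$ if distinct points $x$ and $y$ first share a cluster after round
$i$. By Kruskal's algorithm, we obtain an MST for $\rho$ if, whenever $c$ clusters merge
in round $i$, we connect them by any $c-1$ edges, at cost $(c-1)2^i$. To \emph{collapse}
$m$ clusters after round $g$ means to merge them in fours in each later round, with at
most one smaller group, until one cluster is left. This costs at most
$\sum_{i\ge0}2^{g+i+1}(\lceil m/4^i\rceil-1)\le4m2^g$.

In rounds $1,\dots,3k$, collapse each core and each satellite. This many rounds suffice,
as $3bk\le4^{3k}$. In round $3k+i$, for $1\le i\le k$, merge the $i$-th satellite of each
gadget with the cluster containing its core. After round $4k$, collapse the $s$ gadgets.
Since $2^{4k}=b$, the MST weight $U$ for $\rho$ satisfies $U\le4n+2sb+4sb\le7n$.

\paragraph{The input metric.}
For each of the $M=sk$ satellites, independently \emph{mark} a uniformly random pair with
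one point in the satellite and one in its core. There are at least $P=b^2k$ such pairs.
Let $\dist=\rho$ on marked pairs and $\dist=\rho+1$ on all other pairs of distinct
points. This is a metric, since for distinct $x,y,z$,
\[
\dist(x,z)\le\max\{\rho(x,y),\rho(y,z)\}+1\le\dist(x,y)+\dist(y,z).
\]
Balls of radius less than $2$ are singletons. A ball of radius $r\in[2^i,2^{i+1})$, with
$i\ge1$, lies in one cluster present after round $i$. That cluster is a union of at most
$16$ clusters present after round $\max\{i-2,0\}$. Each of these is a singleton or has
diameter at most $2^{i-2}+1\le r/2$. So the doubling dimension is at most $4$.

Some MST for $\rho$ contains all marked pairs. Hence $W=U+n-1-M\le8n$, and a spanning
tree that misses $z$ marked pairs has weight at least $W+z$. Since
$\epsilon W\le32\epsilon bM\le M/2$, a correct output contains at least
$f=\lceil M/2\rceil$ marked pairs.

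\paragraph{Finding the marked pairs.}
Let the algorithm also query its output edges, and let it never repeat a query. It makes
at most $Q=q+n$ queries, and with probability at least $1/3$, at least $f$ of them hit
marked pairs. The answer to a given query depends only on whether it is a hit. So the
positions of the first $f$ hits in the query sequence determine which $f$ pairs are hit.
Any $f$ distinct pairs are all marked with probability at most $P^{-f}$. Therefore
\[
\frac13\le\binom QfP^{-f}\le\Bigl(\frac{3Q}{fP}\Bigr)^f,
\]
which gives $Q\ge fP/9\ge sb^2k^2/18\ge nbk/72$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\epsilon\le2^{-10}$, combine Lemmas~\ref{lem:comparison} and~\ref{lem:query}. For
larger $\epsilon$, the second term of the bound is $O(n)$, so
Lemma~\ref{lem:comparison} suffices.
\end{proof}

\section{Conclusion}

The optimal running time for approximate MSTs in doubling metrics follows from counting
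the crowded edges of each net. The approximation guarantee of Algorithm~\ref{alg:mst}
holds in every metric space, and the dimension enters only the running time, through the
packing bound. In $\R^d$, Theorem~\ref{thm:euclid} turns faster exact algorithms into a
better dependence on $\epsilon$. The question from~\cite{HHSY26} of the best possible
dependence in $\R^d$ remains open.

\end{document}
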